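\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{On the number of vectors needed for polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

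\begin{abstract}
By Weyl's theorem, the invariants of any number of vectors of a
$G$-module $V$ are generated by polarizations of the invariants of
$\dim V$ vectors. We show that, for reductive $G$ and up to an integral
extension, $\dim V$ can be replaced by the largest $m$ such that
$\Lie G$ contains $\fsl_m$. This number is optimal if $G$ contains
$\SL_m$, and is never too large by more than one. If $m$ exceeds by two
the number of roots of every simple factor of $G$, then the
polarizations of the invariants of $m$ vectors separate closed orbits,
and the algebra of all invariants is the normalization of the algebra
they generate. Neither bound depends on $V$, on the center of $G$, on
its group of components, or on the number of its simple factors. Both
hold for the invariants of every subgroup of $G$.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{}
Throughout, $k$ is an algebraically closed field of characteristic $0$,
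$G$ is a reductive group over $k$, not necessarily connected, and $V$ is
a finite dimensional $G$-module. We identify $V^{\oplus n}$ with
$\Hom(k^n,V)$. A function $f\in k[V^{\oplus m}]$ and a linear map
$A\colon k^m\to k^n$ give the function
\begin{equation}\label{fA}
f_A(v):=f(v\circ A)
\end{equation}
on $V^{\oplus n}$. The $f_A$ span the same space as the classical
polarizations of $f$, which are the coefficients of \eqref{fA} as a
polynomial in $A$. For a subgroup $H$ of $G$, let
\[
\pol_n k[V^{\oplus m}]^H\subseteq k[V^{\oplus n}]^H
\]
be the subalgebra generated by all $f_A$ with $f\in k[V^{\oplus m}]^H$.
By Weyl's theorem \cite{weyl}, this inclusion is an equality for
$m\geqslant\dim V$.

Losik, Michor and Popov \cite{lmp} found that much less is needed if one
is content with an integral extension. For finite $G$ and $m=1$ they
proved that the polarizations separate orbits and that
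$k[V^{\oplus n}]^G$ is the normalization of $\pol_nk[V]^G$. They also
proved integrality for tori, and for the $\SL_2$-modules that do not
contain $k^2$. But integrality with $m=1$ fails for most adjoint modules
\cite{lmp}, and for the module $(k^2)^{\otimes l}$ of $(\SL_2)^l$ when
$l\geqslant3$, by Kraft and Wallach \cite{kw}. The simplest failure is
that of $\SL_m$ acting on $k^m$, where fewer than $m$ vectors have no
nonconstant invariants.

We show that this last example essentially accounts for the number of
vectors that a reductive group can require. Let $\g=\Lie G$, and put
\begin{align*}
a(G)&:=\max\{m\mid \g\text{ has a subalgebra isomorphic to }\fsl_m\},\\
b(G)&:=\text{the largest number of roots of a simple ideal of }\g .
\end{align*}
If $\g$ is abelian, then $a(G)=1$ and $b(G)=0$. If $r$ is the largest
rank of a simple ideal of $\g$, then $a(G)$ is $r$ or $r+1$.

\begin{theorem}\label{main1}
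Let $m\geqslant a(G)$. For every $G$-module $V$, every subgroup $H$ of
$G$, and every $n$, the algebra $k[V^{\oplus n}]^H$ is integral over
$\pol_nk[V^{\oplus m}]^H$.
\end{theorem}

If $G$ contains $\SL_m$, then $m-1$ vectors do not suffice for some $V$,
even with $H=G$ (Proposition~\ref{sharp}). So $a(G)$ is optimal whenever
$G$ contains $\SL_{a(G)}$, for instance for all products of general
linear, special linear, symplectic and spin groups. For no $G$ can it be
lowered by more than one. We also find the optimal number for every
simply connected simple group (Example~\ref{table}).

\begin{theorem}\label{main2}
Let $m\geqslant b(G)+2$. For every $G$-module $V$, every subgroup $H$ of
$G$, and every $n$,
\begin{enumerate}
\item[\rm(i)] the algebras $\pol_nk[V^{\oplus m}]^H$ and
$k[V^{\oplus n}]^H$ separate the same pairs of points;
\item[\rm(ii)] $k[V^{\oplus n}]^H$ is the integral closure of
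$\pol_nk[V^{\oplus m}]^H$ in its field of fractions.
\end{enumerate}
\end{theorem}

Thus for every module of $(\SL_2)^l$, however large $l$ is, two vectors
suffice for integrality and four for separation. The group $\SO_N$
acting on $k^N$ needs $N$ vectors for separation, since the invariants
of fewer vectors are invariant under the full orthogonal group. Taking
$N=2$ and $N=4$, we see that Theorem~\ref{main2} is sharp for nontrivial
tori and for $(\SL_2)^l$ with $l\geqslant2$. We do not claim that it is
sharp in general: this lower bound is linear in $r$, while $b(G)$ is
quadratic.

Theorem~\ref{main1} has consequences for linear subspaces of the
nullcone, for finite generation of the invariants of nonreductive
groups, and for moment polytopes. They are given in
Subsection~\ref{applications}.

Let us compare with other work. Schwarz \cite{schwarz} studied the
modules for which the polarizations from one vector generate all
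invariants. Draisma, Kemper and Wehlau \cite{dkw} proved an analogue of
Weyl's theorem for separating invariants in every characteristic.
Domokos \cite{domokos} and Domokos and Szab\'o \cite{ds} asked on how
many of the given vectors a separating invariant must depend, when no
linear combinations are allowed. The search for bounds in terms of $G$
alone comes from these two papers. In their setting the bounds must grow
with the total rank of $G$, already for tori.

The two theorems are proved by different methods. For
Theorem~\ref{main1} we apply Borel's fixed point theorem to the action
of $\GL_n$ on the quotient. It turns a minimal counterexample into a
copy of the triangular matrices inside $\g$, to which we apply the
Jacobson--Morozov theorem. (The fixed point theorem, for a Borel
subgroup of $G$ itself, was applied to nilpotent subspaces in
\cite{dkk}.) For Theorem~\ref{main2} we take the center of a family of
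destabilizing one-parameter subgroups in the building of $G$, in the
spirit of Kempf's optimal one-parameter subgroup \cite{kempf}. The point
is that this center is computed in each simple factor separately.

\subsection{Notation}
$K^0$ is the identity component of an algebraic group $K$, and $K_x$ is
the stabilizer of a point $x$. A property holds for \emph{general}
points of an irreducible variety if it holds on a dense open subset.

For a one-parameter subgroup $\gamma\colon\Gm\to G$ and a vector $x$ of
a rational $G$-module, $\mu(x,\gamma)$ is the least weight of $\gamma$
occurring in $x$, with $\mu(0,\gamma)=+\infty$. Thus
$\lim_{t\to0}\gamma(t)x$ exists if and only if
$\mu(x,\gamma)\geqslant0$. A vector is \emph{stable} if its orbit is
closed and its stabilizer is finite. By the Hilbert--Mumford criterion,
this means that $\mu(x,\gamma)<0$ for every nontrivial $\gamma$.

We use freely the basic properties of quotients by reductive groups, see
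\cite{pv}. In particular, every fiber of the quotient morphism contains
exactly one closed orbit, and the stabilizers of closed orbits in a
module are reductive and fall into finitely many conjugacy classes.

\section{\bf Integrality}

\subsection{}
To treat all subgroups at once, we allow a parameter that is not
polarized. Let $W$ be another finite dimensional $G$-module. For
$f\in k[W\oplus V^{\oplus m}]^G$ put $f_A(w,v):=f(w,v\circ A)$. These
functions generate a subalgebra
\begin{equation}\label{param}
\pol_nk[W\oplus V^{\oplus m}]^G\subseteq k[W\oplus V^{\oplus n}]^G .
\end{equation}

\begin{lemma}\label{transfer}
Fix $G$, $V$, $m$, $n$ and a subgroup $H$ of $G$.
\begin{enumerate}
\item[\rm(i)] If the extension \eqref{param} is integral for every $W$,
then $k[V^{\oplus n}]^H$ is integral over $\pol_nk[V^{\oplus m}]^H$.
\item[\rm(ii)] If for every $W$ the algebras in \eqref{param} separate
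the same pairs of points, then so do $k[V^{\oplus n}]^H$ and
$\pol_nk[V^{\oplus m}]^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f\in k[V^{\oplus n}]^H$, let $W$ be the span of its $G$-orbit.
The function $F(w,v):=w(v)$ on $W\oplus V^{\oplus n}$ is $G$-invariant.
The substitution $w=f$ sends $F$ to $f$. As $f\in W^H$, it sends the
left hand side of \eqref{param} into $\pol_nk[V^{\oplus m}]^H$. For (i),
substitute $w=f$ in an equation of integral dependence for $F$. For
(ii), note that if $f$ separates $v$ and $v'$, then $F$ separates
$(f,v)$ and $(f,v')$.
\end{proof}

We grade $k[W\oplus V^{\oplus n}]^G$ by the degree in $V^{\oplus n}$.

\begin{definition}
A point $(w,v)\in W\oplus V^{\oplus n}$ is \emph{null} if all
homogeneous invariants of positive degree vanish at it. It is
\emph{critical} if it is not null, but $(w,v\circ A)$ is null for every
singular $n\times n$ matrix $A$.
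\end{definition}

If $(w,v)$ is critical, then $v\colon k^n\to V$ is injective. Otherwise
we would have $v=v\circ A$ for a singular $A$.

\begin{lemma}\label{nakayama}
If $W\oplus V^{\oplus n}$ has no critical points for any $n>m$, then
\eqref{param} is integral for every $n$.
\end{lemma}

\begin{proof}
Write \eqref{param} as $P\subseteq R$. Both algebras are graded, and
$P_0=R_0$. Let $P_+$, $R_+$ be their ideals of positive degree. Suppose
that $P_+$ vanishes at a point $(w,v)$ that is not null. Choose a
subspace $U\subseteq k^n$ of least dimension such that $(w,v|_U)$ is not
null. Then $(w,v|_U)$ is critical, and $\dim U>m$ because $P_+$ vanishes
at $(w,v)$. This is excluded.

So $P_+$ and $R_+$ have the same zeros, and $P_+R$ contains a power of
$R_+$. As $R$ is finitely generated, $R/P_+R$ is a finite $R_0$-module.
By the graded Nakayama lemma, $R$ is a finite $P$-module.
\end{proof}

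\subsection{}
We now show that critical points can be chosen very symmetric. Let
$e_{ij}$ be the $n\times n$ matrix units. Let $B\subset\GL_n$ be the
group of upper triangular matrices, and $\overline B$ its quotient by
the scalars.

\begin{lemma}\label{borel}
Suppose that $n\geqslant2$ and that $W\oplus V^{\oplus n}$ has a
critical point. Then there are a critical point
$p=(w,v_1,\ldots,v_n)$ with closed orbit, nilpotent elements
$E_{ij}\in[\g,\g]$ for $1\leqslant i<j\leqslant n$, and a torus
$T\subseteq G$, such that
\begin{enumerate}
\item[\rm(i)] $e_{ij}\mapsto E_{ij}$ is a homomorphism of Lie algebras;
\item[\rm(ii)] $E_{ij}w=0$ and $E_{ij}v_l=\delta_{jl}v_i$;
\item[\rm(iii)] all $v_i$ and $E_{ij}$ are weight vectors of $T$, and
the weights of $E_{12},E_{23},\ldots,E_{n-1,n}$ are linearly
independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\GL_n$ acts by $(w,v)\mapsto(w,v\circ A^{-1})$. This action
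commutes with $G$, so it descends to
$X=(W\oplus V^{\oplus n})/\!\!/G$. Let $(w_0,v_0)$ be critical. Define a
closed subset $Z\subseteq X$ by two conditions: the elements of $k[W]^G$
take the same values as at $w_0$, and $f_A=0$ for all singular $A$ and
all homogeneous invariants $f$ of positive degree.

The set $Z$ is $\GL_n$-stable, and $k[Z]$ is a graded algebra with
$k[Z]_0=k$. Every point lying over a point of $Z$ other than the vertex
is critical, and $(w_0,v_0)$ is one of them. So $\Proj k[Z]$ is a
nonempty projective variety, and $B$ has a fixed point on it. Let
$z\in Z$ represent this point. The orbit $Bz$ coincides with the orbit
of $z$ under the scalars, and $z$ is not the vertex. Hence
$B_z\to\overline B$ is surjective with finite kernel.

Let $p$ be a point of the closed $G$-orbit over $z$, and let $\Sigma$ be
the identity component of its stabilizer in $G\times B_z$. As $B_z$
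preserves the orbit $Gp$, the map $\Sigma\to\overline B$ is surjective.
The identity component of its kernel is the reductive group $G_p^0$.
Since $\overline B$ is solvable, the radical of $\Sigma$ maps onto
$\overline B$. Therefore the unipotent radical $N$ of $\Sigma$ maps onto
that of $\overline B$. The kernel of this map is a unipotent normal
subgroup of a reductive group, so it is trivial. Choose also a torus
$\widetilde T$ in the radical of $\Sigma$ that maps onto the diagonal
torus of $\overline B$ with finite kernel.

Let $(E_{ij},e_{ij})$ be the element of $\Lie N$ over $e_{ij}$, and let
$T$ be the image of $\widetilde T$ in $G$. Then (i) is clear, and (ii)
says that $\Lie N$ annihilates $p$. Finally, $\widetilde T$ fixes $p$
and acts on $\Lie N$ through the roots of $\overline B$, which gives
(iii).
\end{proof}

\begin{lemma}\label{negative}
In the situation of Lemma~{\rm\ref{borel}}, let $(E_{i,i+1},h,F)$ be an
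$\fsl_2$-triple in $\g$. Then $v_{i+1}$ has a nonzero component of
negative $h$-weight.
\end{lemma}

\begin{proof}
The vectors $w$ and $v_l$ with $l\neq i+1$ are annihilated by
$E_{i,i+1}$, so they involve only nonnegative $h$-weights. Suppose the
same is true of $v_{i+1}$. Then $v_i=E_{i,i+1}v_{i+1}$ involves only
positive weights. So $p$ has a limit under the one-parameter subgroup
defined by $h$, and the $i$th vector of this limit is zero. The limit
lies in the closed orbit $Gp$. Hence $v_i=0$, which is impossible for a
critical point.
\end{proof}

\begin{lemma}\label{roots}
Let $n\geqslant3$, and let $E_{ij}$, $i<j$, be root vectors of a simple
Lie algebra, with roots $\beta_{ij}$. Suppose that
$e_{ij}\mapsto E_{ij}$ is a homomorphism, that the roots
$\beta_i:=\beta_{i,i+1}$ are linearly independent, and that
$(\beta_{12},\beta_{2n})<0$. Then the root vectors of the $\pm\beta_i$
generate a subalgebra isomorphic to $\fsl_n$, with simple roots
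$\beta_1,\ldots,\beta_{n-1}$.
\end{lemma}

\begin{proof}
Let $i<j<l$, $\alpha=\beta_{ij}$, $\beta=\beta_{jl}$. Then
$\alpha+\beta=\beta_{il}$. As $E_{il}$ commutes with $E_{ij}$ and
$E_{jl}$, neither $2\alpha+\beta$ nor $\alpha+2\beta$ is a root. So both
Cartan integers of the pair $\alpha,\beta$ are at least $-1$.
Consequently,
\begin{equation}\label{obtuse}
(\alpha,\beta)<0\quad\Longrightarrow\quad
|\alpha|=|\beta|=|\alpha+\beta| .
\end{equation}
If $|\alpha|\neq|\beta|$, then one of these roots is long, so
$|\alpha+\beta|\leqslant\max(|\alpha|,|\beta|)$ and $(\alpha,\beta)<0$.
This contradicts \eqref{obtuse}. Thus $|\beta_{ij}|=|\beta_{jl}|$ for
all $i<j<l$.

It follows that all $\beta_{ij}$ other than $\beta_{1n}$ have the same
length. By \eqref{obtuse} for the pair $\beta_{12},\beta_{2n}$, so does
$\beta_{1n}$. Hence the $\beta_{ij}$ are the edges of a regular simplex,
and $\beta_1,\ldots,\beta_{n-1}$ have the Cartan matrix of type
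${\sf A}_{n-1}$.

For $i\ne j$, the commutation relations show that the $\beta_i$-string
through $\beta_j$ continues upwards one step if $|i-j|=1$, and zero
steps otherwise. In both cases this number is
$-\langle\beta_j,\beta_i^\vee\rangle$. So $\beta_j-\beta_i$ is not a
root, and Serre's relations for $\fsl_n$ hold.
\end{proof}

\begin{proposition}\label{critical}
If $W\oplus V^{\oplus n}$ has a critical point, then $n\leqslant a(G)$.
\end{proposition}

\begin{proof}
We may assume that $n\geqslant2$ and apply Lemma~\ref{borel}. If $n=2$,
then $E_{12}\neq0$ lies in an $\fsl_2$-triple. Let $n\geqslant3$.

Let $\g_s$ be the simple ideals of $\g$, and let $E^s_{ij}$ be the
component of $E_{ij}$ in $\g_s$. Call $s$ \emph{faithful} if
$E^s_{1n}\neq0$. In this case all $E^s_{ij}$ are nonzero by
Lemma~\ref{borel}(i), so $\g_s$ has rank at least $n-1$ by
Lemma~\ref{borel}(iii).

A simple Lie algebra of rank $r$ contains $\fsl_r$. Indeed, except in
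type ${\sf F}_4$, one obtains ${\sf A}_{r-1}$ by deleting a node of the
Dynkin diagram, and ${\sf F}_4\supset{\sf D}_4\supset{\sf A}_3$. So we
may assume that $\g_s$ has rank exactly $n-1$ for every faithful $s$.
For such $s$ the torus $T$ acts on $\g_s$ through a maximal torus, and
the $E^s_{ij}$ are root vectors. Denote their roots by $\beta^s_{ij}$.

For every $s$, choose the semisimple element $h^s$ of an $\fsl_2$-triple
in $\g_s$ through $E^s_{12}$, with $h^s=0$ if $E^s_{12}=0$. For faithful
$s$ take the coroot of $\beta^s_{12}$. Then $h=\sum_s h^s$ is the
semisimple element of a triple through $E_{12}$.

Since $E_{12}v_n=0$, the vector $v_n$ involves only nonnegative
$h$-weights. By Lemma~\ref{negative}, $v_2=E_{2n}v_n$ involves a
negative one. So for some $s$ the element $E^s_{2n}$ involves a negative
$h^s$-weight. It cannot then commute with $E^s_{12}$, so
$E^s_{1n}=[E^s_{12},E^s_{2n}]\neq0$. Thus $s$ is faithful and
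$(\beta^s_{12},\beta^s_{2n})<0$. By Lemma~\ref{roots}, $\g_s$ contains
$\fsl_n$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main1}}]
Combine Proposition~\ref{critical} with Lemmas~\ref{nakayama} and
\ref{transfer}(i).
\end{proof}

\subsection{}
We turn to the optimality of the bound.

\begin{proposition}\label{sharp}
Suppose that $G$ has a closed subgroup $S\cong\SL_m$ with $m\geqslant2$.
Then there is a $G$-module $V$ such that $k[V^{\oplus m}]^G$ is not
integral over $\pol_mk[V^{\oplus(m-1)}]^G$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the space of morphisms $\sigma\colon G\to(k^m)^*$
with $\sigma(gs)=\sigma(g)\circ s$ for $s\in S$. The group $G$ acts on
it by left translations. It is the space of sections of a vector bundle
of rank $m$ with trivial determinant on $G/S$. As $G/S$ is affine, the
determinant maps $\bigwedge^m\mathcal E$ onto $k[G/S]$. So
\[
\textstyle 1=\sum_i\det(\sigma_{i1},\ldots,\sigma_{im})
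\]
for some $\sigma_{ij}\in\mathcal E$.

Let $V^*\subseteq\mathcal E$ be a finite dimensional submodule
containing all $\sigma_{ij}$. Define $v\colon k^m\to V$ by
$\langle\sigma,v(u)\rangle=\sigma(1)(u)$. This map is $S$-equivariant.
The homogeneous polynomial
\[
\textstyle v'\mapsto\sum_i\det(\sigma_{i1}\circ v',\ldots,
\sigma_{im}\circ v')
\]
on $V^{\oplus m}$ equals $1$ on $Gv$. So $0\notin\overline{Gv}$, and
some homogeneous invariant of positive degree is nonzero at $v$.

On the other hand, for every $A\colon k^{m-1}\to k^m$ the closure of the
$S$-orbit of $v\circ A$ contains $0$. So all homogeneous elements of
positive degree of $\pol_mk[V^{\oplus(m-1)}]^G$ vanish at $v$, and the
extension is not integral.
\end{proof}

By the definition of $a(G)$, there is a homomorphism $\SL_{a(G)}\to G$
with central kernel. It is injective on $\SL_{a(G)-1}$. Hence the least
$m$ for which Theorem~\ref{main1} holds is always $a(G)$ or $a(G)-1$.
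For simple groups one can say more.

\begin{proposition}\label{simple}
Let $G$ be connected and almost simple of rank $r$. Then the conclusion
of Theorem~{\rm\ref{main1}} holds for $V$ with $m=r$, unless $G$ has a
subgroup $\SL_{r+1}$ whose natural module occurs in $V$.
\end{proposition}

\begin{proof}
If the conclusion fails, then for some $W$ there is a critical point
with $n=r+1$. Apply Lemma~\ref{borel}. Then $T$ is a maximal torus of
$G$. By the proof of Proposition~\ref{critical}, the weights $\beta_i$
of the $E_{i,i+1}$ are the simple roots of a subalgebra $\fsl_n$.

Let $\lambda_i$ be the weight of $v_i$. Lemma~\ref{negative} gives
$\langle\lambda_{i+1},\beta_i^\vee\rangle<0$. As
$E_{i,i+1}^2v_{i+1}=0$, this integer is $-1$. Since
$\lambda_n=\lambda_{i+1}-\beta_{i+1}-\cdots-\beta_{n-1}$, we get
\[
\langle\lambda_n,\beta_i^\vee\rangle=0\quad(i<n-1),\qquad
\langle\lambda_n,\beta_{n-1}^\vee\rangle=-1 .
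\]
Moreover, $E_{i,i+1}v_n=0$ for $i<n-1$, and $E_{n-1,n}^2v_n=0$. By the
representation theory of $\fsl_2$, the root vectors of all $-\beta_i$
annihilate $v_n$. So $v_n$ is a lowest weight vector that generates the
natural $\fsl_n$-module. In particular, $\SL_n\to G$ is injective.
\end{proof}

For $r=1$ this is the theorem of \cite{lmp} and \cite{kw} on
$\SL_2$-modules, obtained here without computations with binary forms.

\begin{example}\label{table}
Let $G$ be simply connected and almost simple of rank $r$. The
subalgebras used in the proof of Proposition~\ref{critical} give a
subgroup $\SL_r$ of $G$. By the Borel--de Siebenthal classification,
$\g$ contains $\fsl_{r+1}$ only in types ${\sf A}_r$, ${\sf B}_3$,
${\sf G}_2$, ${\sf E}_7$, ${\sf E}_8$. The corresponding subgroup is
$\SL_{r+1}$ in the first three cases and a proper quotient of it in the
last two. By Propositions~\ref{sharp} and \ref{simple}, the least number
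of vectors that gives integrality for all $G$-modules is $r+1$ in types
${\sf A}_r$, ${\sf B}_3$, ${\sf G}_2$, and $r$ in all other types.
\end{example}

\subsection{}\label{applications}
Following \cite{kw}, say that a linear subspace $L\subseteq V$ is
\emph{annihilated} if there is a one-parameter subgroup $\gamma$ with
$\lim_{t\to0}\gamma(t)x=0$ for all $x\in L$. The \emph{polarization
index} of $V$, introduced in \cite{lmp}, is the supremum of the $n$ for
which $k[V^{\oplus n}]^G$ is integral over $\pol_nk[V]^G$.

\begin{corollary}
A linear subspace of $V$ is annihilated if all its subspaces of
dimension at most $a(G)$ are. The polarization index of $V$ is either
infinite or less than $a(G)$.
\end{corollary}

\begin{proof}
By the Hilbert--Mumford criterion, $v\in V^{\oplus n}$ lies in the
nullcone if and only if its image is annihilated. So the first statement
follows from Theorem~\ref{main1}. The second follows from
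Theorem~\ref{main1} and the transitivity of integral dependence.
\end{proof}

\begin{corollary}
Let $H$ be any subgroup of $G$. If $k[V^{\oplus a(G)}]^H$ is finitely
generated, then so is $k[V^{\oplus n}]^H$ for every $n$.
\end{corollary}

\begin{proof}
The algebra $P=\pol_nk[V^{\oplus a(G)}]^H$ is a finitely generated
domain. Its integral closure in the finitely generated field
$k(V^{\oplus n})$ is therefore a finite $P$-module. By
Theorem~\ref{main1}, $k[V^{\oplus n}]^H$ is a submodule of it.
\end{proof}

Let $G$ be connected and $0\neq v\in V^{\oplus n}$. Let $\Delta(v)$ be
the set of all $\lambda/d$ with $d>0$ such that some highest weight
vector of weight $\lambda$ in $k[V^{\oplus n}]_d$ does not vanish
identically on $Gv$. It is the set of rational points of a rational
convex polytope, the \emph{moment polytope} of $v$; see \cite{brion}.

\begin{corollary}
For general $A\colon k^{a(G)}\to k^n$ one has
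$\Delta(v\circ A)=\Delta(v)$.
\end{corollary}

\begin{proof}
The map $f\mapsto f_A$ shows that $\Delta(v\circ A)\subseteq\Delta(v)$.
For the converse it suffices to treat one vertex $\lambda/d$ of
$\Delta(v)$ at a time. Let $f$ be a highest weight vector of weight
$\lambda$ and degree $d$ with $f(gv)\neq0$.

Apply Theorem~\ref{main1} to the maximal unipotent subgroup. It gives an
equation of integral dependence for $f$, which we may take homogeneous
in weight and degree. Some coefficient other than the leading one is
nonzero at $gv$. So there are homogeneous highest weight vectors
$f_i\in k[V^{\oplus a(G)}]$ and maps $A_i$ such that
$f_i(gv\circ A_i)\neq0$ and $\prod_i f_i$ has weight $j\lambda$ and
degree $jd$ for some $j>0$. For general $A$ all $f_i(gv\circ A)$ are
nonzero, whence $\lambda/d\in\Delta(v\circ A)$.
\end{proof}

\section{\bf Separation}

\subsection{}\label{building}
In this subsection $G=G_0\times G_1\times\cdots\times G_l$, where $G_0$
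is a torus and the other factors are connected and almost simple. For
$J\subseteq\{0,\ldots,l\}$, a subscript $J$ denotes the projection to
the product of the factors indexed by $J$.

Let $\cB$ be the vector building of $G$; see \cite[Ch.~2, \S2]{git} and
\cite{cornut}. It is the union of the \emph{apartments}
$\Hom(\Gm,T)\otimes\mathbb R$ over all maximal tori $T$, in which
$\gamma$ is identified with its conjugates under its parabolic subgroup
$P(\gamma)$. Fix a Weyl group invariant Euclidean norm for each $G_s$.
We use the following standard facts.
\begin{itemize}
\item Any two points lie in a common apartment. The resulting distance
$d$ makes $\cB$ a complete CAT(0) space, which is the metric product of
the buildings of the $G_s$.
\item The $G$-orbit of $\gamma\in\cB$ is the projective variety
$G/P(\gamma)$.
\item For $x\ne0$, the function $\mu(x,\cdot)$ is well defined on $\cB$.
On each apartment it is the minimum of the weights occurring in $x$. So
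it is continuous and concave, and if $x$ is stable, it is negative
outside the origin $0$.
\end{itemize}

By a \emph{family} we mean a closed irreducible subvariety $\Gamma$ of a
$G$-orbit in $\cB$. The function $\mu(x,\cdot)$ is constant on a dense
open subset of $\Gamma$; call its value there $\mu(x,\Gamma)$. For
$\delta\in\cB$, the function $d(\delta,\cdot)$ is constant on each of
the finitely many $P(\delta)$-orbits in $G/P(\gamma)$. So it too has a
general value on $\Gamma$, which we call $\rho_\Gamma(\delta)$.

The next lemma is the usual construction of the circumcenter, see
\cite[II.2]{bh}. Its part (i) is where irreducibility matters.

\begin{lemma}\label{center}
The function $\rho_\Gamma$ attains its minimum at a unique point
$c(\Gamma)\in\cB$. Moreover,
\begin{enumerate}
\item[\rm(i)] $c(\Gamma)=(c(\Gamma_0),\ldots,c(\Gamma_l))$;
\item[\rm(ii)] $\mu(x,c(\Gamma))\geqslant\mu(x,\Gamma)$ for every vector
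$x$ of every $G$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Given finitely many points $\delta$, a general $\gamma\in\Gamma$
satisfies $\rho_\Gamma(\delta)=d(\delta,\gamma)$ for all of them. Hence
$\rho_\Gamma$ is $1$-Lipschitz. For the same reason, the midpoint
$\delta''$ of $\delta$ and $\delta'$ satisfies the CAT(0) inequality
\[
\rho_\Gamma(\delta'')^2\leqslant\tfrac12\rho_\Gamma(\delta)^2
+\tfrac12\rho_\Gamma(\delta')^2-\tfrac14d(\delta,\delta')^2 .
\]
So every minimizing sequence is a Cauchy sequence, which gives existence
and uniqueness.

A general point of $\Gamma$ projects to a general point of every
$\Gamma_s$. Therefore
$\rho_\Gamma(\delta)^2=\sum_s\rho_{\Gamma_s}(\delta_s)^2$, and (i)
follows.

For (ii), let $x\ne0$. The set
$C=\{\delta\mid\mu(x,\delta)\geqslant\mu(x,\Gamma)\}$ is closed and
convex, and it contains the general points of $\Gamma$. The nearest
point projection onto $C$ does not increase distances \cite[II.2.4]{bh},
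so it does not increase $\rho_\Gamma$. By uniqueness it fixes
$c(\Gamma)$.
\end{proof}

Next we show that a family with center $0$ comes from a subgroup. The
proof treats $\mu(\cdot,\Gamma)$ as an invariant valuation of $k[G]$, as
in the theory of Luna and Vust \cite{lv}.

\begin{lemma}\label{subgroup}
Let $\Gamma\neq\{0\}$ be a family with $c(\Gamma)=0$. Then there is a
closed subgroup $Q\subseteq G$ such that
\begin{enumerate}
\item[\rm(i)] a vector $x$ of a $G$-module is fixed by $Q$ if and only
if $\mu(x,\Gamma)\geqslant0$;
\item[\rm(ii)] $\dim Q>0$, and $\Lie Q$ is semisimple if $Q$ is
reductive;
\item[\rm(iii)] for every $J$, the group $Q_J$ depends only on
$\Gamma_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ act on $k[G]$ by right translations, and put
$\nu(f)=\mu(f,\Gamma)$. The function $\nu$ is invariant under left
translations. Since $k[G]$ is a domain and $\Gamma$ is irreducible,
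\[
\nu(ff')=\nu(f)+\nu(f'),\qquad
\nu(f+f')\geqslant\min(\nu(f),\nu(f')).
\]
By Lemma~\ref{center}(ii), $\nu(f)\leqslant0$ for all $f\neq0$. Hence
$\cA=\{f\mid\nu(f)\geqslant0\}$ is a subalgebra, stable under left
translations, that contains all divisors of its nonzero elements.

Let $Q$ be the group of right translations that fix $\cA$ pointwise.
Choose a finite dimensional subspace $M\subseteq\cA$, stable under left
translations, with the same pointwise stabilizer. The evaluation map
$G\to M^*$ identifies $G/Q$ with an orbit in $M^*$, and polynomials on
$M^*$ pull back to elements of $\cA$.

Let $f\in k[G]$ be an eigenvector of $Q^0$, with zero set $D$. Then $DQ$
is a finite union of translates of $D$, so its image in $G/Q$ is a
proper closed subset. Hence some nonzero $a\in\cA$ vanishes on $D$. Then
$f$ divides a power of $a$, so $f\in\cA$. Every $G$-module embeds in a
sum of copies of $k[G]$. We conclude that, for a vector $x\neq0$ of a
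$G$-module,
\begin{equation}\label{line}
Q^0\text{ preserves }kx\iff\mu(x,\Gamma)\geqslant0\iff
Q\text{ fixes }x .
\end{equation}
This proves (i).

Suppose that $Q^0$ is trivial. By \eqref{line}, a general
$\gamma\in\Gamma$ then has only nonnegative weights on a faithful module
and on its dual. This contradicts $\Gamma\neq\{0\}$. If $Q$ is
reductive, every character of $Q^0$ occurs in a $G$-module, and is
trivial by \eqref{line}. This proves (ii).

By Chevalley's theorem, $Q_J$ is the stabilizer of a line in a
$G_J$-module. By \eqref{line}, it fixes this line pointwise. So $Q_J$ is
the common stabilizer of all vectors $x$ of $G_J$-modules with
$\mu(x,\Gamma_J)\geqslant0$. This proves (iii).
\end{proof}

\begin{lemma}\label{unipotent}
To every nontrivial unipotent subgroup $N\subset G$ one can assign a
point $c(N)\neq0$ of $\cB$, depending only on $N_0,\ldots,N_l$, such
that $\mu(x,c(N))\geqslant0$ for every vector $x$ fixed by $N$.
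\end{lemma}

\begin{proof}
For a nilpotent $e\in\g$, let $\gamma_e$ be the one-parameter subgroup
defined by an $\fsl_2$-triple through $e$, with $\gamma_0$ trivial. Any
two such triples are conjugate under the centralizer of $e$, which lies
in $P(\gamma_e)$. So $e\mapsto\gamma_e$ is a well defined equivariant
map to $\cB$. It commutes with the projections to the factors, and it is
a morphism on each nilpotent orbit.

The general elements $e$ of $\Lie N$ lie in one orbit. Let $\Gamma$ be
the closure of the set of the corresponding $\gamma_e$, and put
$c(N)=c(\Gamma)$. Then $\Gamma_s$ depends only on $N_s$, and
$\mu(x,\Gamma)\geqslant0$ if $N$ fixes $x$. By Lemma~\ref{center}, it
remains to find a vector $y\neq0$ with $\mu(y,\Gamma)>0$.

Let $\mathfrak u\supseteq\Lie N$ be the Lie algebra of a maximal
unipotent subgroup, and let $y\in\bigwedge\g$ span its top exterior
power. Let $0\neq e\in\Lie N$. The limit
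$\mathfrak u'=\lim_{t\to0}\gamma_e(t)\mathfrak u$ is again the Lie
algebra of a maximal unipotent subgroup, and it contains $e$. Its top
exterior power is annihilated by $e$ and has weight $\mu(y,\gamma_e)$,
which is therefore nonnegative. If this weight were $0$, the whole
$\fsl_2$-triple would normalize $\mathfrak u'$ and so lie in a Borel
subalgebra. This is impossible, so $\mu(y,\gamma_e)>0$.
\end{proof}

\subsection{}
We return to an arbitrary reductive group $G$. The following theorem is
the main step towards separation.

\begin{theorem}\label{stable}
Let $p=(w,v)\in W\oplus V^{\oplus n}$ be stable, and let $m>b(G)$. Then
$(w,v\circ A)$ is stable for general $A\colon k^m\to k^n$.
\end{theorem}

\begin{proof}
Stability is unchanged if $G$ is replaced by a finite cover of $G^0$, so
we may assume that $G$ is as in Subsection~\ref{building}. Put $U=k^n$,
and write $A=(u_1,\ldots,u_m)\in U^m$. Stability is an open condition,
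so suppose that $(w,v\circ A)$ is stable for no $A$.

We first construct, for general $u\in U$, a family
$\Gamma(u)\neq\{0\}$ such that
\begin{enumerate}
\item[(a)] $\mu\bigl((w,v(u)),\Gamma(u)\bigr)\geqslant0$;
\item[(b)] $\Gamma(u)_J$ does not depend on $u$ if $|J|\leqslant2$.
\end{enumerate}

Finitely many conjugacy classes of nontrivial one-parameter subgroups
suffice to test stability in $W\oplus V^{\oplus m}$. So for some
$G$-orbit $F\neq\{0\}$ in $\cB$, the closed set
\[
\{(A,\gamma)\in U^m\times F\mid\mu((w,v\circ A),\gamma)\geqslant0\}
\]
has an irreducible component $I$ that maps onto $U^m$. This set is
preserved by the connected group $\GL_m$, hence so is $I$. In
particular, $I$ is preserved by the permutations of $u_1,\ldots,u_m$.

Fix $J$ with $|J|\leqslant2$, and let $Y_J$ be the closure of the image
of $I$ in $F_J$. Each $F_s$ has dimension at most $b(G)/2$, so
$\dim Y_J\leqslant b(G)<m$. Inside $k(I)$, consider the field $L=k(Y_J)$
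and the fields $K_i$ generated by the coordinates of $u_i$. The $K_i$
are algebraically independent. Let $t_i$ be the transcendence degree of
$LK_1\cdots K_i$ over $K_1\cdots K_i$. Then
\[
m>t_0\geqslant t_1\geqslant\cdots\geqslant t_m\geqslant0 ,
\]
so $t_{i-1}=t_i$ for some $i$. For this $i$, the coordinates of $u_i$
are algebraically independent over $LK_1\cdots K_{i-1}$, hence over $L$.
By symmetry the same is true of $u_1$. That is, the morphism
\[
I\longrightarrow U\times Y_J,\qquad(A,\gamma)\longmapsto(u_1,\gamma_J)
\]
is dominant.

Choose a dense open subset $I'\subseteq I$ on which all these finitely
many morphisms are smooth. For general $u\in U$, the fiber of $I'$ over
$u_1=u$ is nonempty, and each of its irreducible components dominates
every $Y_J$. Let $\Gamma(u)$ be the closure of the image in $F$ of one
such component. Then (a) holds and $\Gamma(u)_J=Y_J$, which gives (b).

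General vectors $u$ span $U$, and $p$ is stable. Therefore no point
$c\neq0$ of $\cB$ can satisfy $\mu((w,v(u)),c)\geqslant0$ for all
general $u$. We use this observation twice.

By (b) and Lemma~\ref{center}(i), the point $c(\Gamma(u))$ does not
depend on $u$. By (a), Lemma~\ref{center}(ii) and the observation, it is
$0$. So Lemma~\ref{subgroup} gives subgroups $Q(u)$ of positive
dimension that fix $(w,v(u))$, and $Q(u)_J$ does not depend on $u$ for
$|J|\leqslant2$.

Let $N(u)$ be the unipotent radical of $Q(u)$. Its projection $N(u)_s$
is the unipotent radical of $Q(u)_s$, so it does not depend on $u$. If
these projections were not all trivial, then the point $c(N(u))$ of
Lemma~\ref{unipotent} would be nonzero and independent of $u$, contrary
to the observation. So $Q(u)$ is reductive, and
$\mathfrak q(u)=\Lie Q(u)$ is semisimple and nonzero.

Finally, every semisimple subalgebra $\mathfrak q\subseteq\g$ satisfies
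\[
\mathfrak q=\{\xi\in\g\mid\xi_J\in\mathfrak q_J\text{ for all }
|J|\leqslant2\}.
\]
Indeed, $\mathfrak q_s$ is identified with the sum of the simple ideals
of $\mathfrak q$ that have nonzero image in $\g_s$. So for $\xi$ in the
right hand side, $\xi_s$ determines an element of each of these ideals.
The conditions with $|J|=2$ say that different $s$ determine the same
element, and the sum of these elements is $\xi$.

Thus $\mathfrak q(u)$ does not depend on $u$. It therefore annihilates
$p$, which contradicts stability.
\end{proof}

\subsection{}
To pass from stable points to closed orbits we use Luna's criterion
\cite{luna}. It says that if $S$ is a reductive subgroup of $G$, then
its normalizer $N_G(S)$ is reductive, and for an $S$-fixed vector $x$ of
a $G$-module the orbit $Gx$ is closed if and only if $N_G(S)x$ is
closed.

\begin{proposition}\label{separate}
If $m\geqslant b(G)+2$, then the two algebras in \eqref{param} separate
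the same pairs of points.
\end{proposition}

\begin{proof}
Let $p=(w,v)$ and $p'=(w',v')$ not be separated by the smaller algebra.
We may assume that their orbits are closed, and must show that they
coincide. Put $S=G_p$, $S'=G_{p'}$ and $U=k^n$.

By Luna's criterion, $p$ is a stable point of
$W^S\oplus(V^S)^{\oplus n}$ for the group $N_G(S)/S$. Every simple ideal
of the Lie algebra of this group embeds in a simple ideal of $\g$. The
number of roots is twice the dimension of a maximal unipotent subgroup,
so $b(N_G(S)/S)\leqslant b(G)<m-1$. By Theorem~\ref{stable}, the point
$q=(w,v\circ A)$ is stable for $N_G(S)/S$ when $A\colon k^{m-1}\to U$ is
general. Then $(q,v(u))$ is also stable for this group, for every
$u\in U$. By Luna's criterion, the $G$-orbits of $q$ and of all
$(q,v(u))$ are closed. The same holds for $q'=(w',v'\circ A)$ and
$(q',v'(u))$.

By assumption, invariants do not separate $(q,v(u))$ from $(q',v'(u))$.
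So these points are $G$-conjugate. Taking $u=0$ and moving $p'$ in its
orbit, we may assume that $q'=q$. The group $K=G_q$ is reductive and
contains $S$ and $S'$. The groups $N_K(S)/S$ and $N_K(S')/S'$ are
finite, the orbits $Kv(u)$ are closed, and
\begin{equation}\label{pointwise}
v'(u)\in Kv(u)\quad\text{for all }u\in U .
\end{equation}

We claim that $K_{v(u)}=S$ for general $u$. Let $K_1$ be a closed
subgroup of $K$. As $S$ is reductive, the tangent space of $(K/K_1)^S$
at any point is contained in the image of $(\Lie K)^S$. This image is
zero, because $(\Lie K)^S\subseteq\Lie N_K(S)=\Lie S$. So $(K/K_1)^S$ is
finite, and only finitely many conjugates of $K_1$ contain $S$. The
groups $K_{v(u)}$ contain $S$ and fall into finitely many conjugacy
classes. Hence there are only finitely many of them. Each one that is
larger than $S$ fixes only a proper subspace of $v(U)$, since $S=G_p$.
This proves the claim. In the same way, $K_{v'(u)}=S'$ for general $u$.

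By \eqref{pointwise}, $S$ and $S'$ are now conjugate in $K$. Moving $p'$
by an element of $K$, we may assume that $S'=S$. Then for general $u$,
an element of $K$ taking $v(u)$ to $v'(u)$ normalizes $S$. We finish as
in the case of finite groups \cite{lmp}. The finitely many subspaces
\[
\{u\in U\mid gv(u)=v'(u)\},\qquad g\in N_K(S)/S,
\]
cover a dense subset of $U$, so one of them is $U$. As $K$ fixes $w=w'$,
the corresponding $g$ takes $p$ to $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main2}}]
Part (i) follows from Proposition~\ref{separate} and
Lemma~\ref{transfer}(ii).

For (ii), put $P=\pol_nk[V^{\oplus m}]^H$ and $R=k[V^{\oplus n}]^H$. The
ring $k[V^{\oplus n}\times V^{\oplus n}]$ is noetherian, so finitely
many elements $f_1,\ldots,f_j$ of $P$ separate the same pairs as $P$. By
(i), every element of $R$ is constant on the fibers of
$(f_1,\ldots,f_j)$. In characteristic $0$ it is then a rational function
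of $f_1,\ldots,f_j$. So $P$ and $R$ have the same field of fractions.
Since $b(G)+2\geqslant a(G)$, Theorem~\ref{main1} shows that $R$ is
integral over $P$. Finally, $R$ is integrally closed, being the ring of
invariants of a group acting on an integrally closed domain.
\end{proof}

\end{document}
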